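# An elementary proof that residually-$p$ just infinite groups have vanishing first $L^2$-Betti number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaikin-Zapirain and Kionke proved that a finitely generated residually-$p$ just infinite group has first $L^2$-Betti number zero. We give a short direct proof. It does not invoke the restricted Burnside problem, the structure theory of just infinite groups, rank gradients, or an approximation theorem. We also give a short elementary proof of their second theorem, on the normal homology rank gradient.

## 1. Introduction

An infinite group is *just infinite* if each of its non-trivial normal subgroups has finite index. Throughout, $p$ is a prime, $K^{\mathrm{ab}}$ is the abelianization of $K$, and $d(\cdot)$ is the minimal number of generators.

Kionke and Schesler [KS] constructed finitely generated residually finite just infinite groups with positive first $L^2$-Betti number. Jaikin-Zapirain and Kionke [JK, Theorem 1.1] showed that no such group is residually-$p$. We prove their theorem in a slightly more general form.

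**Theorem A.** *Let $\Gamma$ be a finitely generated just infinite group that has a residually-$p$ subgroup of finite index. Then $b_1^{(2)}(\Gamma)=0$.*

### Previous proofs

The proof in [JK] combines three results:

1. Zelmanov's solution of the restricted Burnside problem [Z1, Z2].
2. An estimate, after Barnea–Schlage-Puchta [BS] and Pappas [P], for the drop in the rank gradient of a pro-$p$ group when a relation $g^{p^k}=1$ is imposed.
3. The Ershov–Lück inequality between $b_1^{(2)}$ and the $p$-gradient [EL, Theorem 1.6]. Its proofs in [EL] and [JK] rest on Lück's approximation theorem [L1].

A second proof is implicit in [JK, Remark 3.5], and it also needs (3). It handles hereditarily just infinite groups by counting conjugates. For the other groups it needs Wilson's structure theory [W], which splits a finite-index subgroup as a direct product, and a vanishing result for direct products. I know of no other proof.

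### What is new

Our proof invokes none of these results. Its group theory is Lemma 1. The first case of that lemma is the count from [JK, Remark 3.5]. The new point is that the same count also settles the remaining case, so no structure theorem or product formula is needed.

The only analytic input is then $b_1^{(2)}(K)\le d(K^{\mathrm{ab}})$ for finitely generated residually-$p$ groups $K$. This inequality is a known consequence of (3), but we prove it directly. We borrow Lück's idea [L1] that a non-zero integer determinant has absolute value at least $1$. In our situation, the divergence of the harmonic series finishes the argument.

Sections 2–4 contain the whole proof of Theorem A. Section 5 is independent of them. It removes the restricted Burnside problem from the other main result of [JK] as well.

### Background

For a finitely generated group $K$, a *cocycle* is a map $c\colon K\to\ell^2K$ with $c(xy)=c(x)+x\,c(y)$. The number $b_1^{(2)}(K)\ge0$ is the von Neumann dimension of the space of cocycles modulo inner cocycles. (See [PT, Theorem 2.2] for the agreement with the homological definition.) We use two basic facts.

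- **(F1)** If every cocycle that vanishes on $a_1,\dots,a_d\in K$ is zero, then $b_1^{(2)}(K)\le d$. Indeed, evaluation embeds the module of cocycles in $(\ell^2K)^d$, which has dimension $d$.
- **(F2)** If $K$ has finite index in $\Gamma$, then $b_1^{(2)}(K)=|\Gamma:K|\,b_1^{(2)}(\Gamma)$ [L2, Theorem 6.54(6)].

## 2. A subgroup with small abelianization

Let $K$ be the normal closure of an element $g$ in a group $\Delta$, and let $B\le\Delta$ centralize $g$. The image of $tgt^{-1}$ in $K^{\mathrm{ab}}$ depends only on the coset $tBK$. Hence, as observed in [JK, Lemma 3.1],
$$
d(K^{\mathrm{ab}})\le|\Delta:BK|. \tag{$*$}
$$

**Lemma 1.** *Let $\Gamma$ be residually finite and just infinite, and let $H$ be a normal subgroup of finite index. Then $H$ has a subgroup $K$ of finite index with $d(K^{\mathrm{ab}})\le|H:K|$.*

*Proof.* Let $L$ be the normal closure in $H$ of a non-trivial element of $H$. If $L$ has finite index, take $K=L$ and apply $(*)$ with $\Delta=H$ and $B=1$.

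Otherwise, let $L_1,\dots,L_s$ be the finitely many conjugates of $L$ in $\Gamma$. Their intersection is normal in $\Gamma$ and has infinite index, so it is trivial. Thus, for some $i$, the groups
$$
A=L_1\cap\dots\cap L_i\qquad\text{and}\qquad B=L_{i+1}
$$
are non-trivial and satisfy $A\cap B=1$. Both are normal in $H$, so they centralize each other. Both are infinite: if one were finite, the product of its conjugates would be a non-trivial finite normal subgroup of $\Gamma$.

By residual finiteness, $\Gamma$ has a finite-index normal subgroup $N\le H$ with $|BN:N|\ge|\Gamma:H|$. Since $A$ is infinite, we can choose $1\ne g\in A\cap N$. Let $K$ be the normal closure of $g$ in $\Gamma$. Then $K$ has finite index and $K\le N$, so $(*)$ gives
$$
d(K^{\mathrm{ab}})\le\frac{|\Gamma:K|}{|BK:K|}\le\frac{|\Gamma:K|}{|BN:N|}\le|H:K|.\qquad\blacksquare
$$

## 3. The abelianization bounds the Betti number

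The *augmentation* $\mathbb ZK\to\mathbb Z$ sends each element of $K$ to $1$. We apply it to matrices entry by entry.

**Lemma 2.** *Let $K$ be residually-$p$, and let $M$ be an $r\times r$ matrix over $\mathbb ZK$ whose augmentation is the identity matrix. Then left multiplication by $M$ is injective on $(\ell^2K)^r$.*

*Proof.* Let $C$ be the square of the sum of the absolute values of all coefficients in $M$, and put
$$
T=1-M^*M/C.
$$
Then $0\le T\le1$ in every unitary representation of $K$. Let $e_j\in(\ell^2K)^r$ have $\delta_1$ in position $j$ and zeros elsewhere. The number
$$
\tau_k=\sum_{j=1}^r\langle T^ke_j,e_j\rangle
$$
is the sum of the coefficients of $1\in K$ in the diagonal entries of $T^k$.

Suppose that $Mv=0$ for a unit vector $v$. Since $M$ commutes with right translations, we may assume that $\alpha=\sum_j|\langle v,e_j\rangle|^2>0$. The positive operator $T^k$ fixes $v$, so it dominates the orthogonal projection onto $\mathbb Cv$. Hence $\tau_k\ge\alpha$ for all $k\ge1$.

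Fix $n$. Choose a finite $p$-quotient $P$ of $K$ that kills none of the finitely many non-identity elements occurring in $T,T^2,\dots,T^n$. Let $M_P$ and $T_P$ be the matrices, of size $r|P|$, by which $M$ and $T$ act on $(\mathbb CP)^r$. By the choice of $P$,
$$
\operatorname{Tr}T_P^k=|P|\,\tau_k\qquad(1\le k\le n).
$$

The integer matrix $M_P$ is unipotent modulo $p$, because the augmentation ideal of $\mathbb F_pP$ is nilpotent. So $\det M_P$ is a non-zero integer, and
$$
\det(1-T_P)=C^{-r|P|}(\det M_P)^2\ge C^{-r|P|}.
$$
In particular, every eigenvalue $\lambda$ of $T_P$ lies in $[0,1)$. Summing the inequality $\sum_{k=1}^n\lambda^k/k\le-\log(1-\lambda)$ over the eigenvalues, we obtain
$$
\alpha\sum_{k=1}^n\frac1k\;\le\;\frac1{|P|}\sum_{k=1}^n\frac{\operatorname{Tr}T_P^k}{k}\;\le\;-\frac{\log\det(1-T_P)}{|P|}\;\le\;r\log C.
$$
Since $\alpha$, $r$ and $C$ do not depend on $n$, this is false for large $n$. $\blacksquare$

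**Lemma 3.** *If $K$ is finitely generated and residually-$p$, then $b_1^{(2)}(K)\le d(K^{\mathrm{ab}})$.*

*Proof.* Let $d=d(K^{\mathrm{ab}})$, and choose $a_1,\dots,a_d\in K$ whose images generate $K^{\mathrm{ab}}$. Multiply each member of a finite generating set of $K$ by a suitable word in the $a_i$. This gives elements $u_1,\dots,u_r\in[K,K]$ such that
$$
K=\langle a_1,\dots,a_d,u_1,\dots,u_r\rangle .
$$
Being a product of commutators, each $u_j$ equals a word $w_j$ in these generators in which every generator has exponent sum zero.

Let $c$ be a cocycle that vanishes on the $a_i$. Expanding $c(w_j)$ by the rules $c(xy)=c(x)+xc(y)$ and $c(x^{-1})=-x^{-1}c(x)$ gives
$$
c(u_j)=\sum_{k=1}^rE_{jk}\,c(u_k),\qquad E_{jk}\in\mathbb ZK.
$$
The augmentation of $E_{jk}$ is the exponent sum of $u_k$ in $w_j$, which is zero. Lemma 2, applied to $M=1-E$, shows that $c(u_j)=0$ for all $j$. Thus $c=0$, and (F1) applies. $\blacksquare$

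## 4. Proof of Theorem A

The group $\Gamma$ is infinite and virtually residually-$p$. So it is residually finite, and it has residually-$p$ normal subgroups $H$ of arbitrarily large finite index. Given such an $H$, take $K\le H$ from Lemma 1. Then $K$ is finitely generated and residually-$p$. By (F2) and Lemma 3,
$$
b_1^{(2)}(\Gamma)=\frac{b_1^{(2)}(K)}{|\Gamma:K|}\le\frac{d(K^{\mathrm{ab}})}{|\Gamma:K|}\le\frac{|H:K|}{|\Gamma:K|}=\frac1{|\Gamma:H|}.
$$
Hence $b_1^{(2)}(\Gamma)=0$. $\blacksquare$

## 5. The normal homology rank gradient

The subgroup $K$ in Lemma 1 need not be normal in $\Gamma$. The second theorem of [JK] is harder because it asks for normal subgroups. In this section, abelianizations and generators of profinite groups are understood topologically.

**Theorem B.** *Let $\Gamma$ be a dense just infinite subgroup of a profinite group $G$. For every open normal subgroup $U$ of $G$ and every integer $n\ge2$, there is an open normal subgroup $K\le U$ of $G$ with*
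$$
d(K^{\mathrm{ab}})\le|G:K|/n.
$$

In the terminology of [JK], the normal homology rank gradient of $G$ is zero. For finitely generated $\Gamma$ this is [JK, Theorem 1.3]. The proof there uses the restricted Burnside problem, a reduction to the virtually prosoluble case, and a bound on the degrees of simple modules.

We do not need finite generation, and we use only two classical elementary lemmas.

- **Dietzmann's lemma** [R, 14.5.7]: a finite, conjugation-invariant set of elements of finite order generates a finite subgroup.
- **B. H. Neumann's lemma** [Ne]: no group is a finite union of cosets of subgroups of infinite index.

Step 1 below adapts Step 2 of the proof in [JK]. In our Step 2, a coset identity yields a relation among conjugates, an idea also used by Nikolov [Ni]. Step 4 is modelled on the standard random construction of a small dominating set [AS, Chapter 1].

*Proof.* For $1\ne g\in\Gamma$, let $K_g$ be the closed normal subgroup of $G$ generated by $g$. It contains a finite-index subgroup of $\Gamma$, so it is open. The finite group $Q=G/K_g$ acts by conjugation on $K_g^{\mathrm{ab}}$, which we write additively. The elements $q\bar g$ with $q\in Q$ generate $K_g^{\mathrm{ab}}$, where $\bar g$ is the image of $g$. We shall take $K=K_g$ for a suitable $g$.

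**Step 1: reduction to a coset identity.** Consider pairs $(x,N)$, where $x\in\Gamma$ and $N\le U$ is open and normal in $G$. Let $m$ denote the order of $xN$ in $G/N$. Fix a pair with $m\ge n$ if there is one, and otherwise fix a pair with $m$ maximal. In either case $m\ge2$.

Suppose that $g=y^m\ne1$ for some $y\in\Gamma\cap xN$. Then $y$ has order greater than $m$ modulo a smaller open normal subgroup. So $m$ is not maximal, and therefore $m\ge n$. Since $K_g\le N$, the image of $y$ in $Q$ has order at least $m$. It also fixes $\bar g$. Thus there are at most $|Q|/n$ distinct elements $q\bar g$, and we are done.

We may therefore assume that $y^m=1$ for all $y\in\Gamma\cap xN$. By density this holds for all $y\in xN$. In particular, $x$ has order $m$.

**Step 2: a linear relation.** For every $k\in N$,
$$
1=(kx)^m=k\,(xkx^{-1})\cdots(x^{m-1}kx^{1-m}).
$$
Hence $1+x+\dots+x^{m-1}$ annihilates $K_g^{\mathrm{ab}}$ whenever $K_g\le N$. Conjugating, we see that $\sum_{z\in X}z$ annihilates $K_g^{\mathrm{ab}}$ for every conjugate $X$ of $\langle x\rangle$.

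**Step 3: many disjoint relations.** Put $\delta=1/(2n)$, and choose $D$ with $(1-\delta^{m-1})^D\le\delta$.

The group $\Gamma$ has no non-trivial finite normal subgroup. By Dietzmann's lemma, each non-identity element of $\langle x\rangle$ therefore has a centralizer of infinite index in $\Gamma$. The elements of $\Gamma$ that conjugate some member of $\langle x\rangle\setminus\{1\}$ into a given finite set form a finite union of cosets of these centralizers. By Neumann's lemma, we can thus successively choose conjugates $X_1,\dots,X_D$ of $\langle x\rangle$ such that the sets $Y_i=X_i\setminus\{1\}$ are pairwise disjoint.

Choose an open normal subgroup $N'\le N$ of $G$ such that $X_1\cup\dots\cup X_D$ injects into $G/N'$, and choose $1\ne g\in\Gamma\cap N'$. Then $K_g\le N'$, so we may regard the $Y_i$ as disjoint subsets of $Q=G/K_g$, each of size $m-1$. By Step 2,
$$
q\bar g=-\sum_{z\in Y_i}qz\bar g\qquad(q\in Q,\ 1\le i\le D). \tag{$**$}
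$$

**Step 4: a small generating set.** Form a random subset $S\subseteq Q$ by including each element independently with probability $\delta$. Let $S'$ be the set of those $q\in Q$ for which none of $qY_1,\dots,qY_D$ is contained in $S$. By $(**)$, the elements $q\bar g$ with $q\in S\cup S'$ generate $K_g^{\mathrm{ab}}$.

For fixed $q$ the sets $qY_i$ are disjoint, so $q\in S'$ with probability $(1-\delta^{m-1})^D\le\delta$. The expected size of $S\cup S'$ is therefore at most $2\delta|Q|=|Q|/n$. Hence $d(K_g^{\mathrm{ab}})\le|Q|/n$. $\blacksquare$
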